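\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\bm{T}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\hbT}{\widehat{\bm{T}}}
\newcommand{\hbTstar}{\widehat{\bm{T}}^\star}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\mathsf{E}}
\newcommand{\sT}{\mathsf{t}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\lmstar}{\lambda_\star}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\unfold}{unfold}

\title{An elementary analysis of spectral tensor completion}
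\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tensor completion asks for an estimate of a structured tensor when only a
random subset of its entries is known. Montanari and Sun (2016) showed that a
spectral method based on unfolding completes an incoherent symmetric tensor of
order $k$, side $d$ and low rank $r$ from about $rd^{k/2}$ entries. Their
analysis uses the matrix Bernstein inequality three times, along with a
truncation argument and Wedin's perturbation theorem.

This paper gives a short proof of their theorem from first principles. It needs
no matrix concentration inequality and no eigenspace perturbation theory: the
probabilistic work consists of a count of closed walks and a gaussian integral.
The same proof removes the upper restriction on the sample size $n$, and shows
that a smaller threshold improves the error rate from $n^{-1/3}$ to $n^{-1/2}$.
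We also correct one logarithmic exponent in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

A tensor $\bT\in(\R^d)^{\otimes k}$ has $d^k$ entries, but if its rank is low
then far fewer numbers describe it. One can therefore hope to estimate $\bT$
from a random sample of $n\ll d^k$ entries, provided that no entry is unusually
large. A natural first step is to arrange $\bT$ as a
$d^{\lfloor k/2\rfloor}\times d^{\lceil k/2\rceil}$ matrix $X$. For odd $k$
this matrix is very wide, and a sample of size near $d^{k/2}$ misses most of
its columns altogether.

Montanari and Sun \cite{MS} showed that such a sample still suffices to
estimate the column space of $X$, and that for a symmetric tensor this is
enough to fill in the missing entries. Their main theorem
\cite[Theorem~1]{MS} holds for every $k\ge3$, allows the rank to grow as a
power of $d$, and assumes nothing about the smallest non-zero singular value of
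$X$. The purpose of this paper is to prove that theorem by elementary means.

\subsection{Related work}

We describe the existing arguments, and then the sources of the techniques used
here.

\subsubsection*{The original proof}
The algorithm of \cite{MS} forms an unbiased estimate $B$ of $XX^\sT$ from half
of the sample, and uses the leading eigenvectors of $B$ to denoise the other
half. The analysis writes $B$ as a sum over columns and bounds
$\|B-XX^\sT\|_\op$ by a truncated matrix Bernstein inequality. To justify the
truncation, it applies matrix Bernstein within each column and integrates the
resulting tail bound. Wedin's theorem then compares the leading eigenspace of
$B$ with an auxiliary eigenspace of $XX^\sT$. A third use of matrix Bernstein
handles the denoising.

\subsubsection*{Later spectral analyses}
Xia and Yuan \cite{XY} estimate $XX^\sT$ by a $U$-statistic and apply the
Davis--Kahan theorem. Xia, Yuan and Zhang \cite{XYZ} add power iterations and
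obtain errors of order $n^{-1/2}$. Gram matrices with deleted diagonal are
studied in \cite{CLCPC,VL}, and a textbook treatment is given in
\cite[\S3.9]{CCFM}. Luo, Ma, Stephan and Zhu \cite{LMSZ} adapt the algorithm of
\cite{MS} to a different sampling scheme, using Davis--Kahan and leave-one-out
arguments. The completion guarantees in these works concern other estimators
and involve a condition number, so they do not contain the theorem considered
here.

\subsubsection*{Elementary tools}
Bounding a spectral norm by counting closed walks is classical \cite{FK}. In
tensor completion it was used by Barak and Moitra \cite{BM}, and in a much
finer non-backtracking form by Stephan and Zhu \cite{SZ}; our
Lemma~\ref{l:walks} is a crude count of this kind. Lemma~\ref{l:linear} is a
one-sided sparse Hanson--Wright inequality (cf.\ \cite{Zhou}), which we prove
by the gaussian linearization of \cite{HKZ}. The splitting of $B$ into
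quadratic, cross and diagonal terms is standard \cite{CLCPC,CCFM}, as is the
net argument \cite{Ver}. Approximations of a Gram matrix with both relative and
additive error are used in randomized linear algebra \cite{CMM}, and spectral
thresholding is analyzed without a gap in \cite{Cha}. Our bound for a product
of projections is the usual one for the higher-order singular value
decomposition \cite{DDV}. From \cite{MS} we keep the reduction to independent
sampling and the division of the error into two parts.

\subsection{Main contributions}

The proof below relies on none of the results just cited. It rests on the
following observations.

\subsubsection*{A weaker estimate suffices}
There is no need for $B$ to approximate $XX^\sT$ accurately. We prove only that
\begin{equation}\label{e:intro}
\tfrac23XX^\sT-\epsilon I\preccurlyeq B\preccurlyeq\tfrac43XX^\sT+\epsilon I
\end{equation}
for an $\epsilon$ below the threshold of the algorithm. By the upper bound, the
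algorithm keeps at most $\rank X$ eigenvectors. By the lower bound, $X$ is
small in the directions that it discards. Nothing else about the eigenvectors
is used, so perturbation theory drops out.

\subsubsection*{The weaker estimate is elementary}
The part of $B$ that is quadratic in the sampling noise is bounded by counting
closed walks on rows and columns. Every column visited by such a walk meets at
least two of its edges, and this accounts for the sample size $d^{k/2}$. All
the other error terms, including the one from denoising, are linear in the
noise. A single scalar tail bound covers them, with no truncation.

\subsection{Organization of the paper}
Section~\ref{s:prelim} fixes notation. Section~\ref{s:tensor} states the
completion theorem and derives the result of \cite{MS} from it, and
Section~\ref{s:matrix} makes \eqref{e:intro} precise. The proofs are in
Appendices~\ref{a:noise}--\ref{a:tensor}. Appendix~\ref{a:log}, which is not
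part of the proof, shows that one exponent in \cite{MS} has to be corrected.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and terminology}
We write $\|\cdot\|$ for the euclidean norm, and $\|\cdot\|_\op$,
$\|\cdot\|_\F$, $\|\cdot\|_\infty$ for the spectral norm, the Frobenius norm
and the largest absolute entry. The transpose of $A$ is $A^\sT$, and
$\preccurlyeq$ is the positive semidefinite order. The map $\Pi_\ee$ sets to
zero all entries outside an index set $\ee$. For a square matrix $A$, its
diagonal and off-diagonal parts are $\Pi(A)$ and $\Pi_\perp(A)$. An event has
\emph{very high probability} if its complement has probability $O(d^{-c})$ for
every $c$.

Throughout, $d\ge2$, $k\ge3$, $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$.
For $\bT\in(\R^d)^{\otimes k}$, the $d^a\times d^b$ matrix $\unfold(\bT)$ takes
the first $a$ indices of $\bT$ as its row index and the last $b$ as its column
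index. A tensor is \emph{symmetric} if permuting its indices leaves it
unchanged.

\subsection{Sampling noise}
We call a random array a \emph{$\delta$-noise} if its entries are independent
and have mean zero, absolute value at most $1$, and variance at most $\delta$.
Such arrays arise from sampling: if $0<\delta\le q\le1$, $|x|\le\delta$, and
$J$ is a Bernoulli variable of mean $q$, then
\begin{equation}\label{e:noise}
\xi=x(J/q-1)\quad\text{satisfies}\quad
\E\xi=0,\qquad|\xi|\le\delta/q\le1,\qquad\E\xi^2\le\delta^2/q\le\delta.
\end{equation}

\section{Tensor completion via unfolding}\label{s:tensor}

In this section $\bT\in(\R^d)^{\otimes k}$ is a fixed non-zero symmetric
tensor. It is revealed on a set $\ee$ of $n$ indices, chosen uniformly among
all sets of that size. The algorithm halves the sample, so $n$ is even.

\subsection{Completion algorithm}
We study the estimator of Montanari and Sun without modification.

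\begin{alg}[{\cite[Algorithm~1]{MS}}]\label{alg}
Given $\ee$, $\Pi_\ee\bT$ and a threshold $\lmstar$, put $\delta=n/(2d^k)$ and
$\delta_2=\delta/(1-\delta)$.
\begin{enumerate}[1.]
\item Split $\ee$ uniformly at random into halves $\ee_1,\ee_2$, and let
$\bY_i=\Pi_{\ee_i}\bT$.
\item With $Z=\unfold(\bY_1)$, form
\begin{equation}\label{e:B}
B=\delta^{-1}\Pi(ZZ^\sT)+\delta^{-2}\Pi_\perp(ZZ^\sT).
\end{equation}
\item Let $Q$ be the spectral projection of $B$ for the interval
$[\lmstar,\infty)$.
\item Output $\hbTstar=\cQ\hbT$, where $\hbT=\bY_1+\bY_2/\delta_2$ and
\[
\cQ=\begin{cases}
Q\otimes Q\otimes Q&\text{for }k=3,\\
Q\otimes Q&\text{for even }k,\\
Q\otimes Q\otimes I_d&\text{for odd }k\ge5.
\end{cases}
\]
\end{enumerate}
\end{alg}

\subsection{Rank and incoherence assumptions}
The hypotheses on $\bT$ are also those of \cite{MS}.

\begin{ass}\label{ass}
The matrix $X=\unfold(\bT)$ and the parameters $R,\alpha,\mu$ satisfy
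\[
\rank X\le R\le r_{\max},\qquad
d^k\|X\|_\infty^2\le\alpha\|X\|_\F^2,\qquad
\mu\|X\|_\F^2=R\|X\|_\op^2,
\]
where $r_{\max}$ equals $d^{3/4}$ for $k=3$, $d^{k/2}$ for even $k$, and
$d^{k/2-1}$ for odd $k\ge5$.
\end{ass}

These conditions force $R,\alpha,\mu\ge1$. We measure the sample size by
\[
\vartheta=\frac{\alpha Rd^{k/2}}{n}.
\]

\begin{thm}\label{t:tensor}
Let $\bT$ be a symmetric tensor satisfying Assumption~\ref{ass}. Let $p\ge20$
be an even integer with $48p^2\vartheta\le1$, and let $\eta>16p^2\vartheta$.
Then Algorithm~\ref{alg} with $\lmstar=(\eta/\mu)\|B\|_\op$ satisfies
\[
\|\hbTstar-\bT\|_\F\le4\eta^{1/2}\|\bT\|_\F
\]
with probability at least $1-2d^{3k}e^{-p}$.
\end{thm}

The theorem of Montanari and Sun corresponds to a particular choice of $p$ and
$\eta$.

\begin{cor}\label{c:MS}
Let $\bT$ be a symmetric tensor satisfying Assumption~\ref{ass}. Suppose that
$L=k\log d\ge5$ and $n\ge32L^{12}\alpha R\mu^{1/2}d^{k/2}$, and let
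$s\in\{3,4\}$. Then Algorithm~\ref{alg} with
\[
\lmstar=4L^{2s}(\vartheta\mu^{1/2})^{2/3}\|B\|_\op
\qquad\text{satisfies}\qquad
\|\hbTstar-\bT\|_\F\le8L^s(\vartheta\mu^2)^{1/3}\|\bT\|_\F
\]
with probability at least $1-15d^{3k}e^{-L^2}$, hence with very high
probability.
\end{cor}

\begin{proof}
Let $p$ be the largest even integer not exceeding $L^2$, and let
$\eta=4L^{2s}(\vartheta\mu^2)^{2/3}$. Since $\vartheta\le1/(32L^{12})$, we have
$48p^2\vartheta\le1$ and $\eta\ge4L^6\vartheta>16p^2\vartheta$. Now apply
Theorem~\ref{t:tensor}.
\end{proof}

We include two values of $s$ because of a slip in \cite[Theorem~1]{MS}. As
printed, that statement pairs the threshold for $s=4$ with the error bound
\begin{equation}\label{e:printed}
20L^3(\vartheta\mu^2)^{1/3}\|\bT\|_\F.
\end{equation}
The calculation behind it, which substitutes $t^{1/2}=L^8\mu^{3/2}$ into the
factor $20L^{4/3}(t\mu)^{1/6}$ of \cite[Theorem~4]{MS}, gives $L^4$ in place of
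$L^3$. Appendix~\ref{a:log} shows that the printed pairing is in fact false.
Corollary~\ref{c:MS} proves both natural repairs, with the constant $8$ in
place of $20$. The case $s=4$ keeps the printed threshold, and the case $s=3$
attains the printed error bound.

The hypothesis $n\le L^{16}\alpha R\mu^2d^b$ of \cite{MS} is not needed.
Moreover, taking $\eta=17p^2\vartheta$ in Theorem~\ref{t:tensor} gives relative
error at most $17p\,\vartheta^{1/2}$. This improves the exponent $1/3$ to $1/2$
and removes $\mu$ from the error bound. The separate algorithm of \cite{MS} for
random overcomplete three-tensors is not treated here.

\section{Gram matrices of partially revealed wide matrices}\label{s:matrix}

The first half of the sample enters the proof of Theorem~\ref{t:tensor} only
through the following form of \eqref{e:intro}.

\begin{thm}\label{t:matrix}
Let $X$ be a non-zero $d_1\times d_2$ matrix with $d_1\le d_2$. Obtain $Z$ by
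keeping each entry of $X$ independently with probability $\delta$ and setting
the others to zero, and define $B$ by \eqref{e:B}. For an even integer $p\ge20$
put
\[
D=\delta(d_1d_2)^{1/2},\qquad\epsilon=4p^2D\,\|X\|_\infty^2/\delta^2,
\]
and suppose that $D\ge\max\{p,\rank X\}$. Then, with probability at least
$1-(2d_1+1)e^{-p}$,
\begin{equation}\label{e:compare}
\Big|v^\sT Bv-\|X^\sT v\|^2\Big|\le\tfrac13\|X^\sT v\|^2+\epsilon
\qquad\text{for all unit vectors }v\in\R^{d_1}.
\end{equation}
\end{thm}

The expected number of revealed entries is $D(d_1d_2)^{1/2}$, which can be much
smaller than the number of columns.

\appendix

\section{Two inequalities for sampling noise}\label{a:noise}

The first lemma handles the quadratic error term, and the second handles all
the linear ones.

\begin{lem}\label{l:walks}
Let $W$ be a $d_1\times d_2$ $\delta$-noise, with $d_1\le d_2$ and
$D=\delta(d_1d_2)^{1/2}\ge1$. For every even $p\ge2$,
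\[
\P\big(\|\Pi_\perp(WW^\sT)\|_\op>3p^2D\big)\le d_1e^{-p}.
\]
\end{lem}

\begin{proof}
Let $H=\Pi_\perp(WW^\sT)$. Then
\[
\|H\|_\op^p\le\tr H^p=\sum\prod_{t=1}^pW_{i_t\ell_t}W_{i_{t+1}\ell_t},
\]
where the sum is over rows $i_1,\dots,i_p,i_{p+1}=i_1$ with $i_t\ne i_{t+1}$,
and over columns $\ell_1,\dots,\ell_p$. Each term describes a closed walk
$i_1,\ell_1,i_2,\ell_2,\dots$ of length $2p$ in the complete bipartite graph on
rows and columns. Suppose the walk uses $x$ distinct rows, $y$ distinct columns
and $h$ distinct edges. The term has mean zero unless each of these edges is
traversed at least twice. In that case $h\le p$, and the mean is at most
$\delta^h$.

The walk is connected, so $x+y\le h+1$. Since $i_t\ne i_{t+1}$, each of its
columns meets at least two of its edges, so $y\le h/2$. Now group the walks by
their pattern of equalities among the $i_t$ and among the $\ell_t$. There are
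at most $p^{2p}$ patterns. A pattern determines $x,y,h$, and the number of
walks that have it is at most
\[
d_1^xd_2^y\le d_1^{h+1}(d_2/d_1)^y\le d_1(d_1d_2)^{h/2}.
\]
Each pattern therefore contributes at most $d_1D^p$ to the mean, and
$\E\tr H^p\le d_1(p^2D)^p$. Markov's inequality gives the claim.
\end{proof}

\begin{lem}\label{l:linear}
Let $\xi$ be a $\delta$-noise, viewed as a vector, and let $A$ be a fixed
matrix with $\|A\|_\op\le1$. For every $t\ge0$,
\[
\P\big(\|A\xi\|^2>6(\delta\|A\|_\F^2+t)\big)\le e^{-t}.
\]
\end{lem}

\begin{proof}
Let $g$ be a centered gaussian vector with covariance $I/3$, independent of
$\xi$. Let $M=A\diag(\xi_j^2)A^\sT$, whose eigenvalues lie in $[0,1]$. The
inequality $e^z\le z+e^{z^2}$ gives $\E e^{c\xi_j}\le\E e^{c^2\xi_j^2}$ for all
real $c$. Using this with $c=(A^\sT g)_j$, and then integrating over $g$, we
find
\[
\E e^{\|A\xi\|^2/6}=\E e^{\langle g,A\xi\rangle}\le\E e^{g^\sT Mg}
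=\E\det(I-\tfrac23M)^{-1/2}.
\]
For $z\in[0,1]$ we have $(1-\frac23z)^{-1/2}\le2^z\le1+z$, by the convexity of
$-\log(1-\frac23z)$ and of $2^z$. Also $\tr M=\sum_j\xi_j^2\|A_j\|^2$, where
the columns $A_j$ of $A$ have norm at most $1$. Hence
\[
\E e^{\|A\xi\|^2/6}\le\E\,2^{\tr M}\le\prod_j\big(1+\delta\|A_j\|^2\big)
\le e^{\delta\|A\|_\F^2},
\]
and Markov's inequality again gives the claim.
\end{proof}

\section{Comparison of Gram matrices}\label{a:matrix}

\begin{proof}[Proof of Theorem~\ref{t:matrix}]
Rescale $X$ so that $\|X\|_\infty=\delta$. Then $\epsilon=4p^2D$, and
$W=Z/\delta-X$ is a $\delta$-noise by \eqref{e:noise}. Off the diagonal, $B$
agrees with $(X+W)(X+W)^\sT$. On the diagonal it agrees with $X(X+W)^\sT$,
because $Z_{i\ell}^2=X_{i\ell}Z_{i\ell}$. Thus
\begin{equation}\label{e:split}
B-XX^\sT=\Pi_\perp(WW^\sT)-\Pi(XW^\sT)+(XW^\sT+WX^\sT).
\end{equation}

\emph{Quadratic term.} By Lemma~\ref{l:walks}, the first term has spectral norm
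at most $3p^2D$, except with probability $d_1e^{-p}$.

\emph{Diagonal term.} The rows of $X$ have norm at most
$\delta d_2^{1/2}\le D$, so $W\mapsto(XW^\sT)_{ii}/D$ is a linear functional of
norm at most $1$. Apply Lemma~\ref{l:linear} with $t=p$ for each $i$. Except
with probability $d_1e^{-p}$, the second term has spectral norm at most
$(6+6p)^{1/2}D\le pD$.

\emph{Cross term.} Let $S$ be the unit sphere in the range of $X^\sT$, a space
of dimension $r=\rank X\le D$. Let $S_0$ be a maximal $\frac12$-separated
subset of $S$; comparing volumes gives $|S_0|\le5^r$. For a unit vector $y$,
the linear map $W\mapsto Wy$ has spectral norm $1$ and squared Frobenius norm
$d_1$. By Lemma~\ref{l:linear} with $t=2r+p$,
\[
\max_{y\in S_0}\|Wy\|^2\le6(\delta d_1+2r+p)\le24D,
\]
except with probability $5^re^{-2r-p}\le e^{-p}$. Every point of $S$ is within
$\frac12$ of $S_0$, so $\max_S\|Wy\|\le2\max_{S_0}\|Wy\|\le10D^{1/2}$. It
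follows that, for all unit vectors $v$,
\[
|v^\sT(XW^\sT+WX^\sT)v|\le2\|WX^\sT v\|\le20D^{1/2}\|X^\sT v\|
\le\tfrac13\|X^\sT v\|^2+300D.
\]

Since $3p^2+p+300\le4p^2$ for $p\ge20$, inserting the three bounds into
\eqref{e:split} proves \eqref{e:compare}.
\end{proof}

\section{Analysis of the completion algorithm}\label{a:tensor}

This appendix proves Theorem~\ref{t:tensor}. Write $N=d^k$. We work in the
\emph{independent model}, where each index is separately placed in $\ee_1$, in
$\ee_2$ or in neither, with probabilities $\delta$, $\delta$ and $1-2\delta$.
Given $\ee_1$, the remaining indices then belong to $\ee_2$ independently with
probability $\delta_2$.

Conditioning on $|\ee_1|=|\ee_2|=n/2$ recovers the sampling of
Algorithm~\ref{alg}. The size of $\ee_1$ is binomial with mean $n/2$, and so is
the size of $\ee_2$ given $|\ee_1|=n/2$. A binomial law with integer mean has
its mode at the mean, so the conditioning event has probability at least
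$(N+1)^{-2}\ge1/(2N^2)$. It is therefore enough to show that, in the
independent model, the error bound fails with probability at most $Ne^{-p}$.

\subsection{Size of the threshold}
Rescale $\bT$ so that $\|\bT\|_\infty=\delta$. The parameters of
Theorem~\ref{t:matrix} for $X=\unfold(\bT)$ are then
\[
D=\delta N^{1/2}=\frac{\alpha R}{2\vartheta}\ge24p^2R,\qquad\epsilon=4p^2D.
\]
Hence \eqref{e:compare} holds on an event $\cG$, determined by $\ee_1$, of
probability at least $1-(2d^a+1)e^{-p}$. From now on, fix $\ee_1$ such that
$\cG$ occurs.

Assumption~\ref{ass} gives
$D^2=N\|X\|_\infty^2\le\alpha R\|X\|_\op^2/\mu$. Dividing by
$D=\alpha R/(2\vartheta)$ and multiplying by $4p^2$, we get
\begin{equation}\label{e:eps}
\epsilon\le8p^2\vartheta\|X\|_\op^2/\mu\le\tfrac16\|X\|_\op^2.
\end{equation}
By \eqref{e:compare} we now have $\|B-XX^\sT\|_\op\le\frac12\|X\|_\op^2$, so
\begin{equation}\label{e:normB}
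\tfrac12\|X\|_\op^2\le\|B\|_\op\le\tfrac32\|X\|_\op^2.
\end{equation}
Since $\lmstar=(\eta/\mu)\|B\|_\op$ with $\eta>16p^2\vartheta$, and
$R\|X\|_\op^2=\mu\|\bT\|_\F^2$, these bounds give
\begin{equation}\label{e:lambda}
\lmstar>\epsilon,\qquad R\lmstar\le\tfrac32\eta\|\bT\|_\F^2.
\end{equation}

\subsection{Projection of the signal}
A unit vector $v$ in the kernel of $Q$ has $v^\sT Bv<\lmstar$, so
\eqref{e:compare} gives $\frac23\|X^\sT v\|^2\le\lmstar+\epsilon\le2\lmstar$.
Thus $\|(I-Q)X\|_\op^2\le3\lmstar$. As $X$ has rank at most $R$, this implies
$\|(I-Q)X\|_\F^2\le3R\lmstar$.

The projection $\cQ$ is the product of at most three commuting orthogonal
projections $\cQ_j$, each of which applies $Q$ to one block of $a$ indices.
Diagonalizing them simultaneously shows that
$I-\cQ\preccurlyeq\sum_j(I-\cQ_j)$. By the symmetry of $\bT$, each
$\|(I-\cQ_j)\bT\|_\F$ equals $\|(I-Q)X\|_\F$. Therefore
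\begin{equation}\label{e:bias}
\|(I-\cQ)\bT\|_\F^2\le9R\lmstar.
\end{equation}

\subsection{Projection of the noise}
A unit vector $v$ in the range of $Q$ has $v^\sT Bv\ge\lmstar>\epsilon$, so
\eqref{e:compare} gives $X^\sT v\ne0$. Thus $X^\sT$ is injective on that range,
and $\rank Q\le R$. In the three cases of Algorithm~\ref{alg}, the rank of
$\cQ$ is then at most $R^3$, $R^2$ and $R^2d$ respectively. In each case the
condition $R\le r_{\max}$ gives
\[
\|\cQ\|_\F^2=\rank\cQ\le RN^{1/2}.
\]

The tensor $\hbT-\bT$ vanishes on $\ee_1$. Given $\ee_1$, its other entries are
independent and of the form \eqref{e:noise} with $q=\delta_2$, so it is a
$\delta$-noise. By Lemma~\ref{l:linear} with $A=\cQ$ and $t=p$,
\begin{equation}\label{e:var}
\|\cQ(\hbT-\bT)\|_\F^2\le6(RD+p)\le R\epsilon\le R\lmstar,
\end{equation}
except with conditional probability $e^{-p}$.

\begin{proof}[Proof of Theorem~\ref{t:tensor}]
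The error $\hbTstar-\bT$ is the difference of the orthogonal tensors
$\cQ(\hbT-\bT)$ and $(I-\cQ)\bT$. By \eqref{e:bias}, \eqref{e:var} and
\eqref{e:lambda},
\[
\|\hbTstar-\bT\|_\F^2\le10R\lmstar\le15\eta\|\bT\|_\F^2.
\]
In the independent model this fails with probability at most
$(2d^a+2)e^{-p}\le Ne^{-p}$, as required.
\end{proof}

\section{Remarks on the logarithmic factor}\label{a:log}

We show that the bound \eqref{e:printed} can fail for the threshold printed in
\cite{MS}, which is the one in Corollary~\ref{c:MS} with $s=4$. The reason is
that the algorithm discards a component of $\bT$ lying just below the
threshold.

Fix $k$, let $d$ be large and even, and let $n$ be the least even integer that
is at least $L^{15}d^{k/2}$. Choose orthogonal vectors
$u,w\in\{\pm d^{-1/2}\}^d$, and set
\[
\vartheta=4d^{k/2}/n,\qquad\sigma=L^4\vartheta^{1/3}=O(1/L),\qquad
\bT=u^{\otimes k}+\sigma w^{\otimes k}.
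\]
The non-zero singular values of $X$ are $1$ and $\sigma$.
Assumption~\ref{ass} holds with $R=\alpha=2$ and
$\mu=2/(1+\sigma^2)\in[1,2]$, and $n$ lies in the range
$32L^{12}\alpha R\mu^{1/2}d^{k/2}\le n\le L^{16}\alpha R\mu^2d^b$ required in
\cite{MS}.

Take $p$ as in the proof of Corollary~\ref{c:MS}. The event $\cG$ of
Appendix~\ref{a:tensor} has very high probability, also after conditioning on
the sample sizes. On this event, \eqref{e:eps} gives
$\epsilon\le8L^4\vartheta\le8\sigma^2/L^4$, and \eqref{e:normB} gives
$\lmstar\ge2\sigma^2$. By \eqref{e:compare}, every unit vector $v$ orthogonal
to $u^{\otimes a}$ satisfies
\[
v^\sT Bv\le\tfrac43\sigma^2+\epsilon<\lmstar.
\]
Hence $Q$ has rank at most one, and so does $\unfold(\hbTstar)$. The error
$\|\hbTstar-\bT\|_\F$ is then at least $\sigma$, the second singular value of
$X$. On the other hand, \eqref{e:printed} is at most $45\sigma/L$. For this
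threshold, the factor $L^4$ in Corollary~\ref{c:MS} is therefore sharp up to a
constant.

\end{document}
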